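\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{propn}{Proposition}[section]
\newtheorem{thm}[propn]{Theorem}
\newtheorem{lem}[propn]{Lemma}
\newtheorem{cor}[propn]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[propn]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\fk}{\mathfrak}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\oM}{\overline{M}}
\newcommand{\oR}{\overline{R}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hess}{Hess}

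\begin{document}

\title[Curvature-adapted isoparametric hypersurfaces]{The classification of curvature-adapted isoparametric hypersurfaces of irreducible compact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C35, 53C40.}
\keywords{Curvature-adapted hypersurfaces, isoparametric hypersurfaces, Hermann actions, complex quadrics, Cayley planes}

\begin{abstract}
We show that a curvature-adapted hypersurface of a compact symmetric space is isoparametric exactly when its principal curvatures are constant. No assumption on the normal Jacobi operator is needed. We then classify these hypersurfaces in all irreducible simply connected compact symmetric spaces. It follows that Hopf hypersurfaces of complex quadrics with constant principal curvatures are homogeneous. We also prove Murphy's conjecture on curvature-adapted hypersurfaces for the octonionic projective plane, and disprove it for the hyperbolic plane.
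\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected hypersurface of a Riemannian manifold $\oM$, with unit normal field $\xi$. Two self-adjoint operators act on $TM$: the shape operator $A=-\overline\nabla\xi$ and the normal Jacobi operator $K_\xi=\oR(\cdot,\xi)\xi$.

\begin{defn}
$M$ is \emph{curvature-adapted} if $A$ and $K_\xi$ commute. It is \emph{isoparametric} if, locally, $M$ and its nearby parallel hypersurfaces have constant mean curvature.
\end{defn}

Both notions are local, and completeness is never assumed. Regular level sets of isoparametric functions are isoparametric in this sense.

Every hypersurface of a sphere is curvature-adapted, and Cartan proved that it is isoparametric precisely when its principal curvatures are constant. Ge, Tang and Yan \cite{GTY} established this equivalence for curvature-adapted hypersurfaces of all rank one symmetric spaces. In higher rank the eigenvalues of $K_\xi$ may vary. Murphy's generalization of Cartan's theorem \cite[Theorem 1.3]{Mu} says that a curvature-adapted hypersurface of a compact symmetric space is isoparametric if and only if its principal curvatures \emph{and} the eigenvalues of $K_\xi$ are constant. Our first result removes the second condition.

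\begin{thm}\label{cartan}
Let $M$ be a curvature-adapted hypersurface of a locally symmetric space $\oM$. If $M$ has constant principal curvatures, then the eigenvalues of $K_\xi$ are constant and $M$ is isoparametric. Conversely, if $\oM$ has nonnegative curvature and $M$ is isoparametric, then $M$ has constant principal curvatures.
\end{thm}

The natural problem is now to find all of these hypersurfaces. Beyond spheres, this was done for $\C P^n$ by Kimura \cite{Ki}, for $\HH P^n$ by Berndt \cite{Be}, and for complete hypersurfaces of $\OO P^2$ by Murphy \cite{Mu}. In higher rank, Ge, Qian and Tang \cite{GQT} proved that the compact ones fall into finitely many diffeomorphism types. Koike obtained homogeneity theorems in spaces of noncompact type, under a condition at infinity \cite{Ko1}, and for submanifolds whose codimension is the rank \cite{Ko2}.

Recall that a \emph{Hermann action} on a compact symmetric space $G/K$ is the action of the identity component of the fixed group of an involution of $G$. Its principal orbits are curvature-adapted, by Goertsches and Thorbergsson \cite{GT}. Write $Q^{l-2}\subset\C P^{l-1}$ for the complex quadric, which is the Grassmannian of oriented planes in $\R^l$. The following is our main theorem.

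\begin{thm}\label{main}
Let $\oM$ be an irreducible simply connected compact symmetric space. A connected hypersurface of $\oM$ is curvature-adapted and isoparametric if and only if it is congruent to an open part of one of the following:
\begin{enumerate}
\item a principal orbit of a Hermann action of cohomogeneity one;
\item a complete isoparametric hypersurface of a sphere;
\item a homogeneous hypersurface of $\C P^n$;
\item a principal orbit of $Sp(n)Sp(1)$ on $Q^{4n-2}$, $n\ge2$, or of $Spin(9)$ on $Q^{14}$;
\item the preimage of a hypersurface in {\rm(ii)}, {\rm(iii)} or {\rm(iv)} under the projection from the simple group $\oM=Spin(l)$ onto $S^{l-1}$ or $Q^{l-2}$, or from $\oM=SU(n+1)$ onto $\C P^n$.
\end{enumerate}
\end{thm}

Thus inhomogeneous examples can occur only in spheres and spin groups. The actions in (i) and (iv) are listed by Kollross \cite{Kol}. We do not classify the hypersurfaces of reducible spaces or of spaces of noncompact type.

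Li, Tamaru and Yao \cite{LTY} posed the problem of classifying the Hopf hypersurfaces of $Q^m$ with constant principal curvatures. They solved it when $m\le5$, and when there are at most five distinct principal curvatures. Theorem \ref{main} settles the general case.

\begin{cor}\label{hopf}
A connected Hopf hypersurface of $Q^m$, $m\ge3$, with constant principal curvatures is an open part of a homogeneous hypersurface, of type {\rm(i)} or {\rm(iv)}.
\end{cor}

Hermann actions appear for a reason which does not involve the principal curvatures. View tangent vectors of $G/K$ as elements of $\g$, and let $\xi^1$ be the component of $\xi$ in a simple ideal. We say that $\xi$ is of \emph{Hermitian type} if the adjoint orbit of $\xi^1$ is a Hermitian symmetric space. It is of \emph{contact type} if it is not of Hermitian type and $\xi^1$ is a multiple of the coroot of a long root. In either case we call $\xi$ \emph{exceptional}.

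\begin{thm}\label{hermann}
Let $M$ be a curvature-adapted hypersurface of an irreducible simply connected compact symmetric space. Suppose that $\xi$ is nowhere exceptional and that the eigenvalues of $K_\xi$ on $T\oM|_M$ have constant multiplicities. Then there is a Hermann action all of whose Killing fields are tangent to $M$.
\end{thm}

The multiplicities are always locally constant on an open dense subset of $M$.

Finally, Murphy \cite[Section 3]{Mu} conjectured that the only curvature-adapted hypersurfaces of the octonionic planes are horospheres and tubes around a point, an octonionic line or a quaternionic plane. All of these have constant principal curvatures.

\begin{thm}\label{cayley}
Every connected curvature-adapted hypersurface of $\OO P^2$ is an open part of a geodesic sphere or of a tube around $\HH P^2$. On the other hand, $\OO H^2$ and $\HH H^n$, $n\geq2$, contain curvature-adapted hypersurfaces with nonconstant principal curvatures.
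\end{thm}

\section{Isoparametric hypersurfaces}

\begin{proof}[Proof of Theorem \ref{cartan}]
Suppose that the principal curvatures are constant. On an open dense set there are smooth local orthonormal frames with $Ae_i=\lambda_ie_i$ and $K_\xi e_i=k_ie_i$. Since $\oR$ is parallel,
$$\langle(\nabla_XK_\xi)Y,Z\rangle=-\langle\oR(Y,AX)\xi+\oR(Y,\xi)AX,Z\rangle.$$
Fix $i,j$ and put $r=\langle\oR(e_j,e_i)\xi,e_j\rangle$ and $\Gamma=\langle\nabla_{e_j}e_i,e_j\rangle$. The formula above and the Codazzi equation give
$$e_i(k_j)=-2\lambda_ir,\qquad (k_i-k_j)\Gamma=\lambda_jr,\qquad r=(\lambda_j-\lambda_i)\Gamma .$$
Where $r=0$ we get $e_i(k_j)=0$. In particular $e_i(k_i)=0$ everywhere. On the open set where $r\neq0$, the difference $k_i-k_j=\lambda_j(\lambda_j-\lambda_i)$ is constant, so $e_i(k_j)=e_i(k_i)=0$ there too. Hence the smooth functions $\tr(A^sK_\xi^t)$ are constant on $M$, and so is the joint spectrum of $A$ and $K_\xi$. By the Riccati equation $\lambda_i'=\lambda_i^2+k_i$, the parallel hypersurfaces have constant principal curvatures.

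Conversely, let $M$ be isoparametric and write $k_i=a_i^2$ with $a_i\ge0$. The mean curvature of the parallel hypersurface at distance $t$ is $-\Theta_p'(t)/\Theta_p(t)$, where
$$\Theta_p(t)=\prod_i\Big(\cos a_it-\lambda_i\frac{\sin a_it}{a_i}\Big)$$
and a factor with $a_i=0$ is read as $1-\lambda_it$. So the entire function $\Theta_p$ does not depend on $p$. Its zero set is countable. If $a_i>0$, then $(a_i,\lambda_i)$ is determined by two consecutive zeros of the $i$-th factor. If $a_i=0$, then $\lambda_i$ is zero or the reciprocal of a zero. The ordered principal curvatures are therefore continuous functions with countable range, hence constant.
\end{proof}

The second half is a variant of the rank one argument in \cite{GQT}, and the conclusion is that of \cite{Mu}.

\begin{rem}
The converse fails in nonpositive curvature. Let $b_1,b_2,b_3$ be Busemann functions on the factors of $(\R H^2)^3$. The regular level sets of $\sum_{i<j}(b_i-b_j)^2$ are isoparametric and curvature-adapted. Three of their principal curvatures are, up to sign, the nonconstant functions $db_i(\xi)$. This is an instance of a construction of Dom\'inguez-V\'azquez and Sanmart\'in-L\'opez \cite{DS}.
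\end{rem}

\section{The Gauss map and Hermann actions}

Let $\oM=G/K$ be irreducible, simply connected and compact, with metric induced by a negative multiple of the Killing form. Either $\g$ is simple (type I), or $\oM$ is a simple group and $\g=\g^1\oplus\g^2$ (type II). Superscripts will denote components in these ideals. The symmetry at $p$ gives an involution $\theta=\theta_p$ and a decomposition $\g=\fk k_p\oplus\fk p_p$, where $\fk p_p=T_p\oM$.

The normal field is then a map $\xi:M\to\g$. This is the Gauss map studied in \cite{BR}; for spheres it is the Lagrangian Gauss map of \cite{Pa}. With $D=\ad\xi$,
\begin{equation}\label{dxi}
K_\xi=-D^2,\qquad d\xi(X)=-AX-DX .
\end{equation}

Assume that $M$ is curvature-adapted and that the multiplicities of $K_\xi$ on $T\oM|_M$ are constant. For $a\ge0$ let $E_a\subset TM$ be the $a^2$-eigenbundle; here $a$ is a smooth function. The trivial bundle $M\times\g$ splits as
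$$\g=\z\oplus\m,\qquad \z=\ker D,\qquad \m=\bigoplus_{a>0}\m_a,\qquad \m_a=E_a\oplus DE_a .$$
Setting $J=D/a$ on $\m_a$ makes $\m$ a complex vector space, with a Hermitian product $(\,,)$ whose real part is $\langle\,,\rangle$. Each simple component of $\xi$ is nonzero, so the ideal $\m+[\m,\m]$ is all of $\g$. Hence $\z=[\m,\m]_\z$, and $\z$ acts faithfully on $\m$. By a \emph{conjugation} we mean an antilinear isometric involution; $\theta|_\m$ is one.

Define an $\m$-valued one-form by $\omega=0$ on $E_0$ and
$$\omega X=X+D^{-1}AX\qquad(X\in E_a,\ a>0).$$
Then $\h_a=\omega(E_a)$ is a real form of $\m_a$. Let $\sigma$ be the conjugation fixing $\h=\bigoplus\h_a$. If $X\in E_a$ has principal curvature $\lambda=a\cot at$, then
\begin{equation}\label{cayleytr}
\sigma\theta X=\frac{\lambda+ia}{\lambda-ia}\,X=e^{2iat}X .
\end{equation}
The connection $\nabla^c=d-\ad\omega$ on $M\times\g$ preserves the bracket and the metric. For vector fields $X,Y,Z$ we write $u,v,w$ for their images under $\omega$.

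\begin{lem}\label{conn}
The bundles $\z$, $\m_a$ and the operator $J$ are $\nabla^c$-parallel, and $\ad(\nabla^c_X\xi)=X(a)J$ on $\m_a$. The curvature of $\nabla^c$ is $-\ad[u,v]_\z$, and
\begin{equation}\label{torsion}
\nabla^c_Xv-\nabla^c_Yu-\omega[X,Y]=-[u,v]_\m .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{dxi}, $\eta=\nabla^c_X\xi$ is the $E_0$-component of $-AX$, so $\ad\eta$ commutes with $D$. Let $x$ be a complex section with $Dx=iax$. Then $(D-ia)\nabla^c_Xx=(iX(a)-\ad\eta)x$. The right side lies in the kernel of $D-ia$ and the left side in its image, so both vanish. This proves the first sentence.

The curvature is $\ad F$ with $F=-d\omega(X,Y)+[u,v]$. It preserves the eigenspaces of $D$, so $F\in\z$. The left side of \eqref{torsion} lies in $\m$ and equals $d\omega(X,Y)-2[u,v]=-F-[u,v]$. Compare components.
\end{proof}

Let $T(x,y,z)=\langle[x,y],z\rangle$, regarded as a three-form on $\m$.

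\begin{lem}\label{cubic}
The conjugation $\sigma$ preserves $T$. There is a symmetric complex bilinear map $(u,v)\mapsto B_uv$ on $\m$ with $\nabla^c_X\sigma=2B_{\omega X}\sigma$. The trilinear form $(B_uv,\sigma w)$ is symmetric. For $u\in\h_a$, the map $B_u$ is skew-Hermitian, annihilates $T$, and vanishes on $\m_b$ for $b\ne a$.
\end{lem}

\begin{proof}
The tensor $C(X,Y,Z)=\langle\nabla^c_Xv,Jw\rangle$ is symmetric in $Y,Z$, because $\h\perp J\h$. It vanishes if $Y$ and $Z$ lie in different eigenbundles. By \eqref{torsion},
$$C(X,Y,Z)-C(Y,X,Z)=-T(u,v,Jw).$$
Taking $X\in E_a$, $Y\in E_b$ and $Z\in E_{a+b}$ with $a,b>0$, we find that the $\m_{a+b}$-component of $[\h_a,\h_b]$ lies in $\h_{a+b}$. This component of the bracket is complex bilinear, so $\sigma$ preserves $T$ on $\m_a\times\m_b\times\m_{a+b}$. Up to permutation these are the only nonzero blocks of $T$, so $\sigma^*T=T$.

Therefore $T(u,v,Jw)=0$ on $\h$, and $C$ is totally symmetric. In particular $C$ vanishes unless its three arguments lie in the same $E_a$ with $a>0$. Now $\frac12(\nabla^c_X\sigma)v$ is the $J\h$-component of $\nabla^c_Xv$. So we define $B$ on $\h$ by $(B_uv,w)=iC(X,Y,Z)$ and extend it bilinearly. The remaining properties follow by differentiating the statements that $\sigma$ is a conjugation and preserves $T$.
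\end{proof}

\begin{propn}\label{integrate}
If $B\equiv0$, then $\sigma$ extends to an involutive automorphism of $\g$ which does not depend on the point, and the Killing fields in its fixed algebra are tangent to $M$. In type II the same holds for the ideal $\g^j$, provided that $\sigma$ preserves $\m^j$ and is parallel on it.
\end{propn}

\begin{proof}
Since $\h$ is parallel, it is preserved by the curvature, that is, by $\z_+=[\h,\h]_\z=[J\h,J\h]_\z$. Hence $\z_+$ is orthogonal to $\z_-=[\h,J\h]_\z$, and $\z=\z_+\oplus\z_-$. Put $\sigma=\pm1$ on $\z_\pm$.

By Lemma \ref{cubic}, $\sigma[x,y]=[\sigma x,\sigma y]$ for $x,y\in\m$. Invariance of the metric gives the same for $x\in\z$, $y\in\m$, and faithfulness gives it for $x,y\in\z$. The extension is parallel and fixes the values of $\omega$, so $d\sigma=\nabla^c\sigma+[\ad\omega,\sigma]=0$. Finally $\sigma$ anticommutes with $D$. Thus $\sigma\xi=-\xi$, and $\xi$ is orthogonal to the fixed algebra. The proof for $\g^j$ is identical.
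\end{proof}

\begin{propn}\label{rigid}
If $B\neq0$ at a point, then $\xi$ is exceptional there.
\end{propn}

\begin{proof}
Choose $u\in\h_a$ with $B_u\ne0$. Let $\fk s$ be the space of skew-Hermitian maps of $\m$ which annihilate $T$ and vanish on all $\m_b$ with $b\neq a$. Let $W$ be their common kernel and $V=W^\perp=\fk s\m\subset\m_a$. Both spaces are $\z$-invariant, so in type II they split along the two ideals.

We have $T(V,W,W)=0$ by the definition of $\fk s$, and $T(V,V,V)=0$ since $V\subset\m_a$. Thus $\g=\fk l\oplus V$, with $\fk l=\z\oplus W$, is a symmetric decomposition. Moreover $\fk s$ commutes with the action of $W$ on $V$.

Choose a simple ideal $\g^1$ with $B_uV^1\ne0$; in type I this is $\g$. Then $\fk l^1$ acts faithfully and irreducibly on $V^1$. So no nonzero ideal of $\fk l^1$ annihilates a nonzero vector of $V^1$. As $D$ has eigenvalues $\pm ia$ on $V^1$, faithfulness also gives $W^1\subset\m_{2a}$. If $W^1=0$, then $\xi$ is of Hermitian type.

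Otherwise $\fk i=W^1\oplus[W^1,W^1]$ is a nonzero semisimple ideal of $\fk l^1$, and $[W^1,W^1]\subset\z$. Since $\fk iV^1=V^1$, the space $B_uV^1$ is a nonzero $\fk i$-submodule of $V^1$. Its annihilator in $\fk i$ is an ideal of $\fk l^1$, hence zero. Elements $x,y\in[W^1,W^1]$ act complex linearly and commute with every $B_v$, $v\in\m_a$. By the symmetry of $B$,
$$xyB_uv=B_{xu}(yv)=yxB_uv .$$
So $[W^1,W^1]$ is abelian. This means that no root of $\fk i$ vanishes on $\xi$. All of them take the values $\pm2ia$, so $\fk i\cong\fk{su}(2)^k$.

An irreducible $\fk l^1$-submodule of $V^1\otimes\C$ is a tensor product, with a nontrivial factor for each copy of $\fk{su}(2)$. But $D$ has only the eigenvalues $\pm ia$ on it. Hence $k=1$ and $\xi^1\in\fk i$. Thus $W^1\otimes\C$ is spanned by the root vectors of the highest and lowest roots of $\g^1$, and $\xi$ is of contact type.
\end{proof}

Theorem \ref{hermann} follows from Propositions \ref{integrate} and \ref{rigid}.

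\section{Constant principal curvatures}

In this section $M$ is curvature-adapted with constant principal curvatures. The numbers $a$ are constant by Theorem \ref{cartan}. Lemma \ref{conn} then gives $\nabla^c\xi=0$, that is, $AE_0=0$.

Put $\z'=\z\cap\xi^\perp$, and let $Z'$ be the corresponding connected group. Let $\cF_a$ be the set of $t\in\R$ such that $e^{2iat}$ is an eigenvalue of $\sigma\theta$ on $\m_a$. By \eqref{cayleytr}, these are the focal distances belonging to $E_a$.

\begin{lem}\label{spectrum}
{\rm(a)} At each point, the spectrum of $\sigma g\theta g^{-1}$ on $\m_a$, with multiplicities, is independent of $g\in Z'$.

{\rm(b)} Each $\cF_a$ is symmetric about every point of every $\cF_b$.
\end{lem}

\begin{proof}
(a) By \eqref{dxi}, $\ker d\xi=E_0$. This is the space of values of the Killing fields in $\z'$. So for $g\in Z'$ near the identity, $gp$ lies in the fibre of $\xi$ through $p$. Along this fibre $\omega=0$ and $\nabla^c\sigma=0$, so $\sigma$ is constant, while $\theta_{gp}=g\theta_pg^{-1}$. Now use \eqref{cayleytr} and analyticity in $g$.

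(b) We adapt M\"unzner's argument \cite{Mn}. For $t_0\in\cF_b$ the map $\exp(t_0\xi)$ has constant rank. Locally it is a submersion onto a submanifold $N$ of codimension at least two. The velocities $\zeta$ of the normal geodesics fill an open subset of the unit normal bundle of $N$. For such $\zeta$, the Jacobi equation shows that $K_\zeta$ preserves $TN$ and commutes with $A_\zeta$. The eigenvalues of $A_\zeta$ are $0$ on the kernel of $K_\zeta$, and on the $a^2$-eigenspace they are
\begin{equation}\label{focal}
a\cot a(t-t_0),\qquad t\in\cF_a,\quad a(t-t_0)\notin\pi\mathbb Z,
\end{equation}
with fixed multiplicities. These conditions are polynomial in $\zeta$, so they hold on the whole unit normal sphere. Replace $\zeta$ by $-\zeta$.
\end{proof}

\begin{lem}\label{orbit}
If $B\equiv0$, then $M$ is of type {\rm(i)} in Theorem \ref{main}.
\end{lem}

\begin{proof}
Consider the Hermann action given by Proposition \ref{integrate}. The normal space to its orbit through $p\in M$ is $\fk p_p\cap\ker(\sigma+1)$. This lies in $\z$, because $\sigma\theta$ has no fixed vector in $\m$ by \eqref{cayleytr}. Let $X$ be an element of this normal space orthogonal to $\xi$. Then $\ad X$ commutes with $\sigma\theta$, and $\sigma\theta e^{t\ad X}$ has constant spectrum on $\m$ by Lemma \ref{spectrum}(a). Hence $X=0$, and the orbit is a hypersurface.
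\end{proof}

It remains to treat exceptional $\xi$. We may assume that $\oM$ is not $S^2$ or $S^3$, so no simple ideal of $\g$ is $\fk{su}(2)$. Scale so that $\m=\m_1$ in the Hermitian case and $\m=\m_1\oplus\m_2$ in the contact case. In the latter, $\m_2$ has complex dimension one in each simple ideal.

We shall use the following fact repeatedly. It holds because matrix coefficients of inequivalent irreducible representations are orthogonal.
\begin{quote}
$(*)$ If the inner product of $x$ and $gy$ is independent of $g$, then $x$ and $y$ cannot both have a nonzero component in a nontrivial irreducible summand of multiplicity one.
\end{quote}
To a conjugation $\tau$ we attach the quadratic form $q_\tau(x)=(x,\tau x)$, whose matrix in an orthonormal basis is unitary. The inner product of $q_\tau$ and $q_{\tau'}$ is a fixed multiple of $\tr(\tau'\tau)$.

\begin{lem}\label{split}
In type II, either $B\equiv0$ or $\sigma$ preserves $\m^1$ and $\m^2$.
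\end{lem}

\begin{proof}
In the Hermitian case, $q_\theta$ lies in the summand dual to $\m^1\otimes\m^2$. This is a nontrivial irreducible $Z'$-module. By Lemma \ref{spectrum}(a) and $(*)$, $q_\sigma$ has no component there, so $\sigma$ preserves both factors.

In the contact case, the nonzero $w\in\m_2$ for which $\ad w$ is singular on $\m_1$ are those in $\m^1_2$ and $\m^2_2$. The kernels are $\m_1^2$ and $\m_1^1$. As $\sigma$ preserves $T$, it preserves or interchanges $\m^1$ and $\m^2$. Suppose that it interchanges them. Then $B_u$ preserves both, so the symmetric form $(B_uv,\sigma w)$ vanishes whenever two arguments lie in the same factor. Hence $B=0$.
\end{proof}

\begin{defn}
Let $\g$ be simple and $\xi\in\g$ exceptional. Two conjugations $\sigma_1,\sigma_2$ of $\m$, preserving $T$ and each $\m_a$, are \emph{compatible} if the following hold.
\begin{enumerate}
\item The spectrum of $U_g=\sigma_2g\sigma_1g^{-1}$ on each $\m_a$ is independent of $g\in Z'$.
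\item In the contact case, $U_g^4$ acts on $\m_1$ as the scalar $U_g^2|_{\m_2}$.
\end{enumerate}
\end{defn}

This relation is symmetric. In type I, $\theta$ and $\sigma$ are compatible. Indeed, in the contact case $\cF_2=t_1+\frac\pi2\mathbb Z$, so Lemma \ref{spectrum}(b) gives
\begin{equation}\label{quarter}
\cF_1\subset t_1+\tfrac\pi4\mathbb Z .
\end{equation}

In type II, when $\sigma$ preserves the factors, the restrictions of $\theta\sigma\theta$ and $\sigma$ to $\m^1$ are compatible. Here the spectrum of $\sigma g\theta g^{-1}$ consists of both square roots of each eigenvalue of $U_g$. In the contact case $\cF_2=t_1+\frac\pi4\mathbb Z$ and $\cF_1\subset t_1+\frac\pi8\mathbb Z$, which again gives (ii).

\section{Exceptional normal vectors}

We now determine the compatible pairs. In Propositions \ref{herm} and \ref{contact}, $\g\neq\fk{su}(2)$ is simple.

In the Hermitian case we use the following standard facts; see \cite{FK}. Let $V=\m$ have complex dimension $n$ and rank $r$, and let $\gamma_1,\dots,\gamma_r$ be the strongly orthogonal roots. The polynomials on $V$ are the direct sum of inequivalent irreducible $\z$-modules $\cP_{\mathbf m}$, where $\mathbf m=(m_1\ge\dots\ge m_r\ge0)$.
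\begin{itemize}
\item $\cP_{\mathbf m}$ has degree $\sum m_j$ and extreme weight $-\sum m_j\gamma_j$. Products of extreme weight vectors are extreme weight vectors.
\item If $m_k>0$, then $\cP_{\mathbf m}$ vanishes on elements of rank less than $k$.
\item For $\mathbf m\neq0$, $\cP_{\mathbf m}$ is $Z'$-trivial only when $V$ is of tube type and $m_1=\dots=m_r$.
\end{itemize}
Modules of the same degree remain irreducible and inequivalent under $Z'$. We use the Fischer inner product of polynomials.

\begin{propn}\label{herm}
If $\xi$ is of Hermitian type, then one member of any compatible pair commutes with $\z'$.
\end{propn}

\begin{proof}
Write $q_i=q_{\sigma_i}\in\cP_2\oplus\cP_{11}$. By $(*)$ we may assume that $q_2\in\cP_{11}$, so $r\ge2$.

We first show that $V$ is of tube type. The eigenspaces of $U=\sigma_2\sigma_1$ are $\sigma_1$-invariant, so $U$ has an eigenvector $x\neq0$ with $\sigma_1x=x$. For $X\in\z'$, the logarithmic derivative of $U_{\exp tX}$ at $t=0$ is $\sigma_1X\sigma_1-X$. Since these unitary maps have constant spectrum,
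$$0=((\sigma_1X\sigma_1-X)x,x)=-2(Xx,x).$$
Thus $[x,Jx]$ is a nonzero multiple of $\xi$. By the polydisc theorem it is conjugate, under the centralizer of $\xi$, to a combination of the coroots $\gamma_j^\vee$. So $\xi=\frac12\sum\gamma_j^\vee$, which characterizes tube type. If long roots have squared length $2$, then $|\xi|^2=r/2$.

If $r=2$, then $\cP_{11}$ is trivial and we are done.

If $r=3$, then $\cP_{11}$ consists of the directional derivatives of the cubic norm of a Jordan algebra. We may take the direction to be diagonal, with entries $y_1,y_2,y_3$. Nondegeneracy of $q_2$ on the off-diagonal Peirce spaces forces all $y_j\ne0$. The block of $q_2$ on the diagonal elements is then a multiple of
$$\begin{pmatrix}0&y_3&y_2\\ y_3&0&y_1\\ y_2&y_1&0\end{pmatrix}.$$
Its columns are not orthogonal, so $q_2$ is not unitary, a contradiction.

Let $r\ge4$. Then $q_1\in\cP_2$ by $(*)$. Choose orthonormal coordinates with $q_1(x)=x^tx$. For $q(x)=x^tSx$ with $S$ symmetric,
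\begin{equation}\label{fischer}
(q^2,q_1^2)=\Delta^2(q^2)=8(\tr S)^2+16\tr S^2 .
\end{equation}
So $(gq_2^2,q_1^2)$ is independent of $g\in Z'$. The $\cP_{22}$-component of $q_2^2$ is its Cartan square, which is nonzero. By $(*)$, $q_1^2\perp\cP_{22}$.

The module $\cP_2$ is spanned by the forms $(\cdot,v)^2$ with $v$ of rank one. By polarization, $\cP_2\cP_2$ lies in the span of the forms $(\cdot,v)^4$ with $v$ of rank at most two. These are orthogonal to every $\cP_{\mathbf m}$ with $m_3>0$. Hence $q_1^2\in\cP_4\oplus\cP_{31}$. Comparison of weights shows that this space is orthogonal to $\cP_{11}\cP_{11}$. Also $\tr S=0$ on $\cP_{11}$, since $q_1\in\cP_2$. So \eqref{fischer} gives $\tr S^2=0$ on $\cP_{11}$. In other words, $\cP_{11}$ is orthogonal to its complex conjugate in these coordinates.

Let $iX_\nu$ be the matrices on $V$ of an orthonormal basis of $\z$, and put $R=\sum X_\nu\otimes X_\nu$. This is the curvature operator of the Hermitian symmetric space. It vanishes on $\Lambda^2V$ by the Bianchi identity, and equals $2$ on the Cartan square of $V$. If $\Pi$ is the projection onto $S^2V$, then $2\Pi-R$ is therefore a multiple of the projection onto the dual of $\cP_{11}$. Hence
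$$0=\tr\big((2\Pi-R)(2\Pi-\bar R)\big)=2n(n+1)-4\tr R+\tr(R\bar R).$$
Now $\tr R=\sum(\tr X_\nu)^2=n^2/|\xi|^2=2n^2/r$, and $\tr(R\bar R)=\sum(\tr X_\mu\bar X_\nu)^2\ge0$. So $2n(n+1)\le8n^2/r$, contradicting $r\ge4$.
\end{proof}

In the contact case, $j=\ad w$ is a quaternionic structure on $V=\m_1\cong\HH^m$ for a suitable $w\in\m_2$. The algebra $\z'$ acts trivially on $\m_2$ and is a subalgebra of $\fk{sp}(m)$. We view $\fk{sp}(m)$ as skew-Hermitian quaternionic matrices. By Wolf \cite{Wo1,Wo2}, $\fk{sp}(m)=\z'\oplus\fk r$ as follows.
\begin{itemize}
\item If $\g=\fk{sp}(m+1)$, then $\fk r=0$.
\item If $\g=\fk{su}(m+2)$, then $\z'=\fk u(m)$ and $\fk r=S^2\C^m$.
\item If $\g=\fk{so}(m+4)$ with $m\ge3$, then $\z'=\operatorname{Im}\HH\oplus\fk{so}(m)$ and $\fk r=\operatorname{Im}\HH\otimes S^2_0\R^m$.
\item If $\g$ is one of the five exceptional algebras, then $(\z',V)$ is one of $(\fk{sp}(1),S^3\C^2)$, $(\fk{sp}(3),\Lambda^3_0\C^6)$, $(\fk{su}(6),\Lambda^3\C^6)$, $(\fk{so}(12),\C^{32})$, $(\fk e_7,\C^{56})$. Here $\fk r\otimes\C$ is the Cartan square of $V$.
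\end{itemize}
When nonzero, $\fk r$ is irreducible, nontrivial and inequivalent to any ideal of $\z'$.

Replacing $\sigma_i$ by $e^{t_iD}\sigma_i$ preserves compatibility, so we may arrange that $\sigma_iw=w$. Then $\sigma_i$ commutes with $j$. Thus $I_i=j\sigma_i$ lies in $\fk{sp}(m)$ and satisfies $I_i^2=-1$. Compatibility says that $I_2\,gI_1g^{-1}$ has constant spectrum and that its fourth power is the identity.

\begin{propn}\label{contact}
If $\xi$ is of contact type and $\sigma_1,\sigma_2$ are compatible, then one of the following holds.
\begin{enumerate}
\item $\g=\fk{su}(m+2)$, and one of the $\sigma_i$ commutes with $\z'$.
\item $\g=\fk{so}(m+4)$ with $m\ge3$, and both $\sigma_i$ normalize $\z'$.
\item $\g=\fk{so}(m+4)$ with $m\ge3$, and one of the $I_i$ is a scalar quaternion, after a triality automorphism if $m=4$. The corresponding $\sigma_i$ normalizes $\z'$.
\end{enumerate}
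\end{propn}

\begin{proof}
The trace of $I_2gI_1g^{-1}$ is constant, so $(*)$ applies to $I_1,I_2\in\fk{sp}(m)$. It excludes $\g=\fk{sp}(m+1)$. In the other cases it lets us assume that $I_1\in\z'$.

Let $\g$ be an exceptional algebra. Then $\z'$ is simple, so $I_2\in\fk r$. Let $\lambda$ be the highest weight of $V$, and let $c(\lambda)=\langle\lambda,\lambda+2\rho\rangle$ be its Casimir eigenvalue. For $X\in\z'$,
$$\tr(I_2X)^2=|X|^2-\tfrac12|[X,I_2]|^2,\qquad |X|^2=-\tr X^2 .$$
Averaging over the orbit of $I_1$ gives
$$\tr(I_2I_1)^2=2m\Big(1-\frac{c(2\lambda)}{2c(\lambda)}\Big)=-2m\frac{|\lambda|^2}{c(\lambda)} .$$
In the five cases this equals $-\frac{12}5$, $-\frac{14}5$, $-\frac{20}7$, $-\frac{32}{11}$, $-\frac{56}{19}$. But the eigenvalues of $(I_2I_1)^2$ are $\pm1$, a contradiction.

Let $\g=\fk{su}(m+2)$, and suppose that $I_1$ is not central in $\fk u(m)$. By $(*)$, $I_2=c\,\mathbf i+b\,\mathbf j$ with $c\in\R$ and $b$ complex symmetric. Here $b\bar b=1-c^2$, so after conjugating by $U(m)$ we may take $b=s$ to be a real scalar. The matrix $I_1$ is conjugate both to $\diag(\mathbf i,-\mathbf i)\oplus I'$ and to $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\oplus I'$, for some $I'$. Comparing the two values of $\tr(I_2I_1)^2$ gives $c^2-s^2=1$. Hence $s=0$ and $I_2$ is central.

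Let $\g=\fk{so}(m+4)$, and write $I_1=q+E$ with $q\in\operatorname{Im}\HH$ and $E\in\fk{so}(m)$. From $I_1^2=-1$ we get $qE=0$. If $E=0$, we have (iii). Otherwise $I_1=E$ is a complex structure on $\R^m$. For $m=4$ it lies in one of the three simple ideals of $\z'$. These are permuted by triality, so again we have (iii).

For $m\ge6$, $(*)$ gives $I_2=\mathbf is_1+\mathbf js_2+\mathbf ks_3$ with $s_\nu$ real symmetric. These commute because $I_2^2=-1$. So we may take $I_2=\diag(u_1,\dots,u_m)$, with unit imaginary quaternions $u_k$. Given $k\neq l$, some conjugate $E'$ of $E$ preserves the $(k,l)$ coordinate plane. On that plane $(I_2E')^2=-\diag(u_ku_l,u_lu_k)$. Hence $(u_ku_l)^2=1$, that is, $u_k=\pm u_l$. So $I_2$ is a scalar times a real orthogonal matrix, and (ii) holds.
\end{proof}

We return to the hypersurface. In type II assume that $\sigma$ preserves the factors, and let $\m$ and $\z'$ refer to one of them.

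\begin{lem}\label{prolong}
Suppose that on an open subset of $M$ either $\sigma$ commutes with $\z'$, or the algebra is $\fk{so}(m+4)$, $\xi$ is of contact type, and $\sigma$ normalizes $\z'$. Then $\sigma$ is parallel on $\m$ over this subset.
\end{lem}

\begin{proof}
In type II, $B_uv=B_vu=0$ when $u$ and $v$ lie in different factors. So it suffices to take $u\in\h\cap\m$. Since $\z'$ is parallel, $B_u$ commutes with $\z'$ or normalizes it, respectively.

In the Hermitian case $B_u$ is a scalar by Schur's lemma. Then $B_uv=B_vu$ and $\dim_\C\m\ge2$ force $B=0$.

In the contact case $B_u$ annihilates $T$. So it vanishes for $u\in\h_2$, and lies in $\fk{sp}(m)$ for $u\in\h_1$. Since $\fk r$ has no invariant vectors, $B_u\in\z'$. If $B_u$ is central in $\z'$, it is a multiple of a fixed invertible map, and $B=0$ as before.

Otherwise $V=\C^2\otimes\C^m$, with symplectic form $\Omega$, and $\Omega(B_uv,w)$ is totally symmetric. The first derivatives of the corresponding cubic form are of the form $\Omega(Xv,v)$ with $X\in\z'\otimes\C$. They vanish at every $v=e\otimes x$ with $x\cdot x=0$. So the cubic vanishes on sums of two such vectors. These sums are dense in $V$, and hence $B=0$.
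\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider first the projection $\pi:G\to G/K$ from a simple group onto a symmetric space, and a hypersurface $M_0\subset G/K$. The fibres are totally geodesic, so $M_0$ is isoparametric if and only if $\pi^{-1}(M_0)$ is. At the identity, $\pi^{-1}(M_0)$ has normal Jacobi operator $-\frac14D^2$ and shape operator
$$X+Y\longmapsto AX+\tfrac12D(X-Y)\qquad(X\in TM_0,\ Y\in\fk k).$$
So $M_0$ is curvature-adapted if and only if $\pi^{-1}(M_0)$ is. The preimage of an orbit of a Hermann action of $H$ is an orbit of the Hermann action of $H\times K$.

The hypersurfaces (i)--(iii) are isoparametric and curvature-adapted; see \cite{GT} for (i) and \cite{Ki} for (iii). Case (iv) is Proposition \ref{quadric} below, and (v) now follows.

Conversely, let $M$ be curvature-adapted and isoparametric. It has constant principal curvatures by Theorem \ref{cartan}. It is also real analytic, having constant mean curvature, so it is enough to identify a nonempty open subset of $M$. For spheres we use M\"unzner's extension theorem \cite{Mn}, and for $\C P^n$ Kimura's theorem, recalled in the next section. If $\xi$ is not exceptional, then Proposition \ref{rigid} and Lemma \ref{orbit} give (i). This covers $\HH P^n$, $n\geq 2$, and $\OO P^2$. So assume that the rank is at least two and that $\xi$ is exceptional.

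\emph{Type I.} Since $E_0\neq0$, $\theta$ does not commute with $\z'$ on $\m$. Apply Propositions \ref{herm} and \ref{contact} to the pair $\theta,\sigma$. If the hypothesis of Lemma \ref{prolong} holds everywhere, then $B\equiv0$ and we have (i). Otherwise $\g=\fk{so}(m+4)$, $\xi$ is of contact type, and at some point $\theta$ corresponds to a scalar quaternion.

An automorphism is determined by its action on $\m$, so all such $\theta$ are conjugate under the centralizer of $\xi$. One of them is the involution of $Q^{m+2}$, with $\xi$ an isotropic tangent vector, because that involution commutes with $\fk{so}(m)$. Thus $\oM$ is a quadric and $\xi$ is isotropic. Proposition \ref{quadric} gives (i) or (iv).

\emph{Type II.} By Lemmas \ref{orbit} and \ref{split}, we may assume that $\sigma$ preserves both factors. By Propositions \ref{herm} and \ref{contact}, at each point the hypothesis of Lemma \ref{prolong} holds for one of the factors. These are closed conditions, so one of them holds on an open set. By Proposition \ref{integrate}, $M$ is locally invariant under a symmetric subgroup of that factor. After applying the inversion of the group if necessary, $M$ is locally the preimage of a hypersurface in an irreducible simply connected space of type I. The type I classification and the first paragraph give (i) or (v).
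\end{proof}

\section{Complex quadrics}

Let $Q=\{z\cdot z=0\}\subset\C P^{l-1}$, with the metric induced from holomorphic sectional curvature $4$. A unit tangent vector $\zeta\in\C^l$ is \emph{isotropic} if $\zeta\cdot\zeta=0$. Then $K_\zeta$ acts on $\zeta^\perp$ by $4$ on $\R i\zeta$, by $0$ on $\C\bar\zeta$, and by $1$ on the remaining directions; see \cite{LTY}.

We use Kimura's theorem \cite{Ki}. Suppose that a complex submanifold of $\C P^{l-1}$ has the same principal curvatures for all unit normals. Then it is an open part of a linear subspace, a standard quadric hypersurface, the Segre variety $\C P^1\times\C P^{k-1}\subset\C P^{2k-1}$, the Grassmannian $G_2(\C^5)\subset\C P^9$, or the spinor variety $SO(10)/U(5)\subset\C P^{15}$. The tubes around these are the homogeneous hypersurfaces. Every Hopf hypersurface with constant principal curvatures is an open part of such a tube.

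\begin{propn}\label{quadric}
Let $l\ge7$. A hypersurface of $Q$ with isotropic normal is curvature-adapted with constant principal curvatures if and only if it is congruent to an open part of a principal orbit of $U(l/2)$, of $Sp(l/4)Sp(1)$, or, for $l=16$, of $Spin(9)$.
\end{propn}

\begin{proof}
Let $M$ be such a hypersurface, and let $N$ be its focal manifold at a distance $t_1\in\cF_2$. For an open set of unit normals $\zeta$ of $N$, the vector $i\zeta$ is normal and $\zeta$ is isotropic. So $N$ is a complex submanifold with isotropic normal spaces. By \eqref{focal} and \eqref{quarter}, its principal curvatures in $Q$ lie in $\{0,\pm1\}$. We claim that the same is true of its principal curvatures in $\C P^{l-1}$.

Let $\hat N\subset\C^l$ be the cone over $N$, and put $\nu_z=\{w:w\cdot T_z\hat N=0\}$. This space contains $z$ and is isotropic. For $|z|=1$, the normals to $N$ in $\C P^{l-1}$ are the vectors $\bar w$ with $w\in\nu_z$. Those tangent to $Q$ are the ones with $w\perp z$.

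The conormal bundle $\Lambda=\{(z,w):w\in\nu_z\}$ is a complex Lagrangian submanifold of $\C^l\oplus\C^l=\C^2\otimes\C^l$. The Hamiltonians $z\cdot z$, $z\cdot w$ and $w\cdot w$ vanish on it, so it is locally invariant under $SL_2(\C)$. Its tangent space at $(z,w)$ is
$$L=\{(X,X'):X\in T_z\hat N,\ \ X'\cdot Y=-h_w(X,Y)\text{ for all }Y\in T_z\hat N\},$$
where $h_w(X,Y)=w\cdot\partial_XY$. For unit $z$ and $w$, the principal curvatures for $\bar w$ are $\pm\mu$, where $\mu$ runs over the singular values of $h_w$ on $z^\perp$; also $h_w(z,\cdot)=0$.

Let $\Sigma$ be the orthogonal reflection fixing $L$, and let $H$ be its upper left $l\times l$ block. The eigenvalues of $H$ are $\pm1$ and the numbers $(1-\mu^2)/(1+\mu^2)$. So the principal curvatures lie in $\{0,\pm1\}$ if and only if $H^3=H$.

Take $z,w$ orthonormal, and write $\Sigma=1\otimes s_0+\sum_{\nu=1}^3\tau_\nu\otimes s_\nu$, with Pauli matrices $\tau_\nu$ and Hermitian matrices $s_0,s_\nu$. The equation $\Sigma^2=1$ reads
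\begin{equation}\label{sq}
s_0^2+\sum s_\nu^2=1,\qquad s_0s_1+s_1s_0+i[s_2,s_3]=0\quad\text{(and cyclically)}.
\end{equation}
Elements of $SU(2)$ near the identity move $(z,w)$ to other orthonormal pairs in $\Lambda$. Hence, with $s_q=\sum q_\nu s_\nu$,
$$(s_0+s_q)^3=s_0+s_q$$
for $q$ in an open subset of $S^2$, and therefore for all $q\in S^2$. Sum this over the six vectors $\pm e_\nu$ and use \eqref{sq}. We get $\sum s_\nu s_0s_\nu=s_0-s_0^3$, and so
$$\sum|[s_0,s_\nu]|^2=2\tr\Big(s_0^2\sum s_\nu^2\Big)-2\tr\Big(s_0\sum s_\nu s_0s_\nu\Big)=0 .$$

Consider an eigenspace $s_0=\epsilon$. There the spectrum of $s_q$ lies in $\{-\epsilon,\pm1-\epsilon\}$. It is independent of $q$ by continuity, and symmetric because $s_{-q}=-s_q$. If $\epsilon=0$, then the $s_\nu$ commute by \eqref{sq}. Their joint eigenvalues give linear functions of $q$ which are constant on $S^2$, hence zero, contrary to \eqref{sq}. So there are two possibilities.
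\begin{itemize}
\item $\epsilon=\pm1$ and $s_q=0$.
\item $\epsilon=\pm\frac12$ and $s_q^2=\frac14$. By \eqref{sq}, the eigenspace is then a sum of planes on which $s_\nu=\epsilon\tau_\nu$. On each of them $\Sigma$ is plus or minus the flip of $\C^2\otimes\C^2$.
\end{itemize}
Thus $\C^l$ is an orthogonal sum of subspaces $U_k$, and $L$ is a sum of subspaces $L_k\subset U_k\oplus U_k$. Each $L_k$ is zero, everything, the line spanned by an orthonormal pair $(x,y)$, or the orthogonal complement of such a line.

Let $|\alpha|^2+|\beta|^2=1$ with $\beta\ne0$. The map $(X,X')\mapsto(X,\alpha X+\beta X')$ preserves $\Lambda$. It sends the line above to the one spanned by $(x,\alpha x+\beta y)$. It sends the complement of that line to the complement of $(\bar\beta x-\bar\alpha y,y)$. In both pairs the two entries are unit vectors, so $H^3=H$ at the point $(z,\alpha z+\beta w)$. These points are dense among the unit normals, which proves the claim.

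By continuity, $N$ has the same principal curvatures for all unit normals in $\C P^{l-1}$, and Kimura's theorem applies. The variety in question has codimension at least two and lies in $Q$, whose defining form has a unitary matrix.
\begin{itemize}
\item If it is linear, then $T_z\hat N$ and its annihilator $\nu_z$ are both isotropic. So $\hat N$ is open in an isotropic subspace of dimension $l/2$, which is preserved by $U(l/2)$.
\item The quadratic forms vanishing on the Segre variety are the tensor products of skew forms on $\C^2$ and $\C^k$. Such a form is unitary only if $k=2n$ and, after scaling, both factors are unitary. It is then preserved by $Sp(n)Sp(1)$.
\item The nonzero quadratic forms vanishing on $G_2(\C^5)$ have rank six, so this case does not occur.
\item The quadratic forms vanishing on the spinor variety are given by Clifford multiplication by vectors $v\in\C^{10}$. Up to a phase, $v=v_1+iv_2$ with $v_1,v_2$ real and orthogonal. The singular values are $\big||v_1|\pm|v_2|\big|$. So $v$ is a multiple of a real vector, and the form is preserved by $Spin(9)$.
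\end{itemize}
The three groups act on $Q$ with cohomogeneity one \cite{Kol}, and the corresponding varieties are singular orbits. Since $M$ lies in a tube around $N$, it is open in a principal orbit.

Conversely, $\nu_z$ is isotropic for each of the three varieties. This is clear in the linear case. For the Segre variety, $\nu_z=e\otimes f^\perp$ at $z=e\otimes f$, where $\perp$ refers to the skew form. For the spinor variety, take $z$ of weight $\frac12(1,1,1,1)$ for $Spin(9)$. Then $T_z\hat N$ is spanned by the weight vectors with at most two minus signs, and $\nu_z$ by those with at most one.

It follows that $\nu_z\subset T_z\hat N$. Differentiating $w\cdot w=0$ gives $h_w(w,\cdot)=0$. So for $\zeta=\bar w$ tangent to $Q$, the operator $A_\zeta$ vanishes on $\C\bar\zeta$, while $K_\zeta$ is the identity on the rest of $TN$. Thus $N$ is curvature-adapted. By Gray's theorem \cite{Gr}, so are the tubes around it.
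\end{proof}

\begin{proof}[Proof of Corollary \ref{hopf}]
Loo \cite{Lo} proved that the normal of a Hopf hypersurface of $Q^m$ with constant Hopf principal curvature is everywhere isotropic or everywhere $\fk A$-principal. In the second case $K_\xi$ has a single nonzero eigenvalue. In both cases $\xi$ stays in one adjoint orbit. Hence $d\xi\perp\z$, and $AE_0=0$ by \eqref{dxi}. In the isotropic case the Hopf condition also says that $A$ preserves $E_2$. So $M$ is curvature-adapted, and Theorems \ref{cartan} and \ref{main} apply.
\end{proof}

\section{The octonionic projective and hyperbolic planes}

The counterexamples below are envelopes of horospheres whose centres move along a horizontal curve at infinity. They are local, and we make no claim about completeness. They are analogous to the Hopf hypersurfaces of $\C H^2$ built from contact curves by Ivey and Ryan \cite{IR}.

\begin{proof}[Proof of Theorem \ref{cayley}]
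In $\OO P^2$ the nonzero eigenvalues of $K_\xi$ are $1$ and $4$, with multiplicities $8$ and $7$. So $\xi$ is never exceptional, and Theorem \ref{hermann} applies. The symmetric subgroups of $F_4$ are $Spin(9)$ and $Sp(3)Sp(1)$. Both act with cohomogeneity one. Their principal orbits are the geodesic spheres and the tubes around $\HH P^2$, respectively. This proves the first statement.

Now let $\oM$ be $\OO H^2$ or $\HH H^n$, with curvature between $-4$ and $-1$. A unit vector $e\in T_o\oM$ grades the isometry algebra as $\g_{-2}\oplus\dots\oplus\g_2$. Let $b$ be the Busemann function whose gradient is invariant under the parabolic group $P$ with Lie algebra $\g_0\oplus\g_1\oplus\g_2$. Its Hessian is $\sqrt{-K_{\nabla b}}$. Take $0\neq Y\in\g_{-1}$, put $b_s=b\circ\exp(-sY)$, and let a dot denote $\partial/\partial s$.

We claim that $\nabla\dot b_s$ is everywhere a nonzero vector in the $(-1)$-eigenspace of $K_{\nabla b_s}$. It suffices to take $s=0$. Modulo the Lie algebra of $P$, the element $Y$ equals $Y+\theta Y$, which fixes $o$. Hence $\nabla\dot b_0(o)=\pm[Y+\theta Y,e]$, and the claim holds at $o$. It holds everywhere because $P$ is transitive and preserves the set $(\g_{-1}\setminus0)+\g_0+\g_1+\g_2$.

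Note that $\dot b_0(o)=0$. Let $F(x,s)=b_s(x)+\phi(s)$, where $\phi'(0)=0$ and $F_{ss}(o,0)\ne0$. Solve $F_s=0$ for $s=s(x)$ near $o$, and put $f(x)=F(x,s(x))$. Then
$$\nabla f=\nabla b_s,\qquad \Hess f=\Hess b_s-F_{ss}^{-1}\,d\dot b_s\otimes d\dot b_s .$$
By the claim, the level set of $f$ through $o$ is curvature-adapted. Its principal curvatures are $1$, $2$ and $\mu=1-|\nabla\dot b_s|^2/F_{ss}$.

The vector $\nabla\dot b_0(o)$ is tangent to this level set, and $ds=-F_{ss}^{-1}d\dot b_s$ does not vanish on it. So the derivative of $\mu$ in this direction is a nonconstant affine function of $\phi'''(0)$. For all but one value of $\phi'''(0)$, therefore, $\mu$ is nonconstant.
\end{proof}

\end{document}
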